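\documentclass[a4paper,abstract=true,headings=normal]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nat}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathbf K}
\newcommand{\Net}{\mathcal N}
\newcommand{\RNet}{\widetilde{\Net}}
\newcommand{\fosum}{\textsf{\upshape FO(SUM)}}
\newcommand{\ifpsum}{\textsf{\upshape IFP(SUM)}}
\newcommand{\sifpsum}{\textsf{\upshape sIFP(SUM)}}
\newcommand{\bblin}{\mathsf{FO}(\mathbf R_{\mathrm{lin}},f)}
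\newcommand{\PTIME}{\mathrm P}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\PPos}{\mathrm P^{\mathrm{PosSLP}}}
\newcommand{\ReLU}{\mathrm{ReLU}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Qeven}{Q_{\mathrm{even}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Recursive querying of neural networks with long weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixpoint logic \ifpsum\ and its polynomial-time ``scalar'' fragment have been proposed as query languages for neural networks. Grohe, Standke, Steegmans and Van den Bussche proved that the scalar fragment expresses all PTIME model-agnostic queries on networks whose reduced weights have logarithmically many bits. We determine the exact limit. The number of bits may be polynomial in the number of types realised in the network, which is at least the size of the reduced network. On every class closed under changing an output bias, this condition is also necessary, even for full \ifpsum. If one recursion may run for a number of rounds polynomial in the bit size of the input, then no condition is needed: data complexity stays polynomial, and all PTIME model-agnostic queries become expressible on all rational networks. These results rest on a characterisation that holds for arbitrary real weights: scalar programs are polynomial-time algorithms that see the weights only through signs of determinants. It also shows, without complexity assumptions, that scalar programs cannot test whether an integral vanishes.
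\end{abstract}

\section{Introduction}

To query a neural network is to query numbers, and there are several reasons to ask how long these numbers may be:
\begin{itemize}
\item Weights are stored in binary, and running time is measured against this encoding. A polynomial bound on numerators and denominators is exponentially more restrictive than a polynomial bound on the number of their digits.
\item Routine operations on a model make its weights longer. Merging neurons adds weights, and merging linear layers multiplies them.
\item A logic treats a weight as an atomic value. It can learn the digits only by computing and comparing, and it has only as many rounds for this as its fixpoints have stages.
\end{itemize}

These points bear on a line of work by Grohe, Standke, Steegmans and Van den Bussche \cite{ql4nn,rec}, who view feedforward neural networks (FNNs) as weighted structures. To handle unbounded depth, they study the fixpoint logic \ifpsum\ and its scalar fragment \sifpsum, which has polynomial-time data complexity. Their completeness theorem \cite[Theorem~5.10]{rec} says that \sifpsum\ expresses every PTIME model-agnostic query on every class of networks with polynomially bounded reduced weights. If $n$ is the number of nodes of the reduced network, this allows $O(\log n)$ bits per weight. They also show that some hypothesis is needed \cite[Theorem~5.6]{rec}.

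In this paper we find the right hypothesis, and then a way to do without it. We begin by characterising both logics on arbitrary classes of structures with arbitrary real weights (Theorem~\ref{thm:machines}). A program can do exactly what a polynomial-time machine can do on the ordered quotient of the structure by its $k$-types. The machine has no access to the digits of the weights. It may ask for the sign of a determinant in the scalar case, and for the sign of an arithmetic circuit in the general case.

From this we derive our main result (Theorem~\ref{thm:main}). We say that a class has \emph{short weights} if the bit length of the reduced weights is polynomial in the number of $k$-types, for some $k$. On such a class, \sifpsum\ expresses all PTIME model-agnostic queries. In particular, the permitted length rises from $O(\log n)$ to $n^{O(1)}$ bits. Conversely, suppose that a class is closed under changing an output bias and does not have short weights. Then one fixed parity query is inexpressible on it, even in \ifpsum. An example shows that this converse needs a closure assumption.

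Next, we turn to harder queries. Integrals are expressible without recursion on networks of any fixed depth \cite{ql4nn}. We prove unconditionally that scalar recursion does not extend this to unbounded depth. We also consider the conjecture of \cite{rec} that \ifpsum\ misses some query of the black-box logic $\bblin$. We do not settle it, but we show that its restriction to short weights is equivalent to $\PH\not\subseteq\PPos$.

Finally, we remove the hypothesis on the weights by changing only the rule that stops a recursion (Theorem~\ref{thm:clock}). The resulting language has polynomial-time data complexity and expresses every PTIME model-agnostic query on all rational networks.

Sections~\ref{sec:rel} and~\ref{sec:prel} cover earlier work and definitions. The characterisation by machines is in Section~\ref{sec:machines}, and the main theorem is in Section~\ref{sec:main}. Section~\ref{sec:hard} deals with harder queries and Section~\ref{sec:clock} with the new stopping rule. Section~\ref{sec:concl} lists open questions. Full proofs are in the appendix.

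\section{Related work}\label{sec:rel}

The closest work is \cite{rec}; see also Grohe's account \cite{survey}. We take from it the logics, the reduced network, and the plan of running an algorithm on an ordered copy of that network by the method of Immerman and Vardi \cite{immerman,vardi}. In \cite{rec}, a numerator or denominator is represented by a position in the order, which is what limits it to a polynomial value. We recover weights digit by digit instead, by a search for rationals in the spirit of Papadimitriou \cite{papa}.

Functional fixpoints are due to Gr\"adel and Gurevich \cite{gg}, who already consider integer weights of polynomial bit length under the name ``small weights''. Gr\"adel and Meer \cite{gm} captured polynomial time over the reals on ordered structures. On ordered structures, the second part of Theorem~\ref{thm:machines} is essentially their result. Our concern is with the scalar fragment, with unordered structures, and with the exact point at which ordinary polynomial time is lost.

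Passing to an ordered quotient by types is the technique of Abiteboul and Vianu \cite{av}, and our invariant is a weighted version of Otto's invariant for counting logics \cite{otto}. Fixpoint logic with counting has a number sort as large as the structure, whereas \ifpsum\ has no such sort. This is why the number of types, and not the number of elements, measures its running time.

The link between restricted multiplication and determinants is familiar from skew circuits \cite{toda,mp}, and our determinant machines resemble Koiran's weak model of real computation \cite{koiran}. Our lower bounds use root counting and degree arguments of the kind that are standard for algebraic computation trees \cite{benor}. Allender et al.\ \cite{abkm} identified $\PPos$ as the Boolean part of constant-free polynomial time over the reals. Upper bounds in the polynomial hierarchy for quantified properties of networks follow from a theorem of Sontag \cite{sontag}; see also Wurm \cite{wurm}.

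\section{Preliminaries}\label{sec:prel}

Our definitions are those of \cite{rec}. We write $[n]$ for $\{1,\dots,n\}$. The \emph{length} $\len(p/q)$ of a rational in lowest terms, with $q>0$, is the least $L$ such that $|p|,q<2^L$.

\subsection{FNNs and their reductions}

An FNN $\Net$ is a directed acyclic graph with a real weight $w(v,u)$ on each edge and a real bias $b(u)$ at each node that is not a source. The sources are the inputs and the sinks are the outputs. These two sets are disjoint, and each is linearly ordered. All other nodes are hidden. A hidden node $u$ computes $\ReLU(b(u)+\sum_v w(v,u)f_v)$ from the values $f_v$ of its predecessors, where $\ReLU(x)=\max(0,x)$. An output does the same without $\ReLU$.

This defines a function $f^\Net:\R^m\to\R^p$, and we then write $\Net\in\K(m,p)$. The class of all FNNs is $\K(*,*)$, and $|\Net|$ is the number of nodes. The depth of a node is the length of a longest path to it.

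An equivalence $\sim$ on nodes is defined by induction on depth. Inputs and outputs are equivalent only to themselves. Two hidden nodes are equivalent if they have the same depth and the same bias, and receive the same total weight from every class of smaller depth. The \emph{reduced network} $\RNet$ has the classes $\tilde u$ as its nodes, and an edge $(\tilde v,\tilde u)$ for every edge $(v,u)$. The bias of $\tilde u$ is $b(u)$, and the weight of $(\tilde v,\tilde u)$ is the total weight that $u$ receives from $\tilde v$. We have $f^{\RNet}=f^\Net$ \cite[Section~5]{rec}.

For a rational network $\Net$, we let
\[
\beta(\Net)\coloneqq\text{the maximum length of a weight or bias of }\RNet .
\]
A class has polynomially bounded reduced weights, in the sense of \cite{rec}, precisely if $\beta(\Net)=O(\log|\RNet|)$ on it.

\subsection{Model-agnostic queries}

Queries are Boolean and invariant under isomorphism. A query is \emph{model-agnostic} if its answer on $\Net$ depends only on $f^\Net$. It is a \emph{PTIME query} if it is decidable in polynomial time on rational networks encoded in binary. The logic $\bblin$ is first-order logic over the reals with order, addition, multiplication by rational constants, and a symbol $f$ for $f^\Net$. Its sentences express model-agnostic queries.

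\subsection{\ifpsum}

A \emph{weighted structure} $\A$ has a finite universe $A$, relations on $A$, and weight functions $A^r\to\R\cup\{\bot\}$. We assume $|A|\ge2$. The undefined value $\bot$ lies below all reals, results from division by zero, and propagates through arithmetic. An FNN is a structure with the edge relation $E$, the reflexive orders $\In$ and $\Out$, and the weight functions $b$ and $w$.

The logic \fosum\ extends first-order logic by comparisons of weight terms. Terms are built from constants in $\Q\cup\{\bot\}$ and atoms $F(\vec x)$, using $+,-,\cdot,/$, if-then-else, and sums $\sum_{\vec x:\varphi}\theta$ over the tuples that satisfy $\varphi$.

A \emph{stratum} has one rule $R(\vec x)\gets\varphi$ or $F(\vec x)\gets\theta$ for each of its \emph{intensional} symbols, with \fosum\ expressions on the right. At the start, the intensional relations are empty and the intensional weights are $\bot$. In each stage all rules are evaluated simultaneously. Tuples are added to relations, and weights that are still $\bot$ receive their new values. This continues until nothing changes. An \ifpsum\ \emph{program} is a sequence of strata, each of which may use the symbols defined earlier. A nullary relation holds the answer.

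A stratum is \emph{scalar} if every product in it has a factor that mentions none of its intensional symbols, and no divisor mentions one. The programs made of scalar strata form \sifpsum.\footnote{Nothing changes if intensional \emph{relations} are allowed in these factors and divisors: our constructions avoid them, and our simulations tolerate them. There is also a syntax with fixpoint terms in \cite{rec}. Theorem~\ref{thm:main} holds for it too, by Lemmas~4.8 and~4.9 there. The translation of programs into terms divides only by counts defined by equalities, so it keeps our programs scalar.}

\section{Programs as machines}\label{sec:machines}

\subsection{Types}

Fix $k\ge2$ and a structure $\A$. The \emph{atomic type} of $\vec a\in A^k$ lists the values at $\vec a$ of all formulas $x_i=x_j$ and $R(x_{i_1},\dots,x_{i_r})$ and of all terms $F(x_{i_1},\dots,x_{i_r})$, with variables among $x_1,\dots,x_k$. We write $\vec a[i\mapsto c]$ for $\vec a$ with its $i$th entry replaced by $c$.

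A partition of $A^k$ is \emph{stable} if the tuples $\vec a$ in each class $D$ have the same atomic type and agree on the numbers
\[
n_i(D,C)\coloneqq\bigl|\{c\in A\mid \vec a[i\mapsto c]\in C\}\bigr|
\]
for all $i\in[k]$ and all classes $C$. Start from the partition into atomic types, ordered lexicographically. Repeatedly split each class according to these numbers, and order the parts lexicographically. Every stable partition refines each partition obtained on the way. So the process ends with the coarsest stable partition, together with a linear order of its classes. We call these classes the \emph{$k$-types} of $\A$, and we write $t_k(\A)$ for their number.

For every map $\sigma:[k]\to[k]$, the type of $\vec a$ determines the type of $(a_{\sigma(1)},\dots,a_{\sigma(k)})$. For a permutation, this holds because permuting coordinates maps the coarsest stable partition to itself. For $i\ne j$ and $\vec a\in D$, the type of $\vec a[i\mapsto a_j]$ is the only type $C$ that satisfies $x_i=x_j$ and has $n_i(D,C)>0$. Every $\sigma$ is a composition of maps of these two kinds.

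\begin{definition}
The \emph{invariant} $\I_k(\A)$ is the ordered weighted structure whose elements are the $k$-types. It has a unary relation for each atomic formula and a unary weight function for each atomic term. It also has the graph of the map induced by each $\sigma$, and the binary weight functions $n_1,\dots,n_k$.
\end{definition}

\subsection{Sign machines}

Let $\B$ be an ordered weighted structure with $n$ elements. List its weights in a standard order as $\xi_1,\dots,\xi_s$, putting $0$ for $\bot$. The \emph{skeleton} of $\B$ is the bit string that encodes its universe, its relations and the positions of $\bot$.

\begin{definition}
A \emph{sign machine} is a deterministic Turing machine that receives the skeleton of $\B$. At any time it may write down a polynomial $P\in\mathbb Z[X_1,\dots,X_s]$ and learn the sign of $P(\xi_1,\dots,\xi_s)$. We call this a \emph{test}.
\begin{itemize}
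\item A \emph{circuit machine} writes $P$ as an arithmetic circuit with operations $+,-,\cdot$ and constants $0,1$.
\item A \emph{determinant machine} writes $P$ as the determinant of a matrix whose entries are affine forms with integer coefficients in binary.
\end{itemize}
The machine runs in \emph{polynomial time} if it stops after $n^{O(1)}$ steps, whatever the outcomes of the tests.
\end{definition}

The time bound takes no account of the lengths of the weights, which may be irrational.

\begin{theorem}\label{thm:machines}
Let $Q$ be a query on a class $\K$ of weighted structures.
\begin{enumerate}
\item $Q$ is expressible on $\K$ in \sifpsum\ if and only if, for some $k$, a polynomial-time determinant machine computes $Q(\A)$ from $\I_k(\A)$ for all $\A\in\K$.
\item The same equivalence holds for \ifpsum\ and circuit machines.
\end{enumerate}
\end{theorem}

For the direction from programs to machines (see Appendix), the point is that a scalar stratum is linear in its recursively defined values. Each such value therefore solves a triangular linear system, whose coefficients have been treated before. For the other direction, we compute determinants by a recurrence that never multiplies two recursively defined values.

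For model-agnostic queries on all networks, the invariant can be left out.

\begin{corollary}\label{cor:agnostic}
A model-agnostic query on $\K(*,*)$ is expressible in \sifpsum\ if and only if a polynomial-time determinant machine decides it when given the network with its nodes in an arbitrary order. The same holds for \ifpsum\ and circuit machines.
\end{corollary}

\section{Capturing polynomial time}\label{sec:main}

The number of types is the resource against which the weights have to be measured. It is never smaller than the resource used in \cite{rec}.

\begin{lemma}\label{lem:diag}
Let $\Net$ be an FNN and $k\ge2$. If $(u,\dots,u)$ and $(v,\dots,v)$ have the same $k$-type, then $u\sim v$. In particular, $|\RNet|\le t_k(\Net)\le|\Net|^k$.
\end{lemma}

We write $\Net[a]$ for the network obtained from $\Net$ by setting the bias of its first output to $a$.

\begin{definition}
A class $\K$ of rational FNNs has \emph{short weights} if there are $k\ge2$ and $c$ such that $\beta(\Net)\le t_k(\Net)^c$ for all $\Net\in\K$. It is \emph{bias-closed} if $\Net[a]\in\K$ for all $\Net\in\K$ and all natural numbers $a<2^{\beta(\Net)}$.
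\end{definition}

Thus, bias-closedness asks only that one bias may be any natural number that is no longer than the reduced weights already present. Let $\Qeven$ ask whether the first component of $f^\Net(\vec 0)$ has an even integer part. This is a PTIME model-agnostic query, and a variant of the one used in \cite[Theorem~5.6]{rec}. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\K$ be a class of rational FNNs. If $\K$ has short weights, then every PTIME model-agnostic query is expressible on $\K$ in \sifpsum. If $\K$ is bias-closed, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\K$ has short weights;
\item[(b)] every PTIME model-agnostic query is expressible on $\K$ in \sifpsum;
\item[(c)] every PTIME model-agnostic query is expressible on $\K$ in \ifpsum;
\item[(d)] $\Qeven$ is expressible on $\K$ in \ifpsum.
\end{enumerate}
\end{theorem}

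The proof (see Appendix) lets a determinant machine locate each reduced weight by bisection and identify it by continued fractions. The machine then knows $\RNet$ and can run any algorithm on it. For the converse we vary the output bias. This leaves the types unchanged, and the answer of a program can switch only $2^{t_k(\Net)^{O(1)}}$ times.

For bounds in terms of the reduced network, as in \cite{rec}, we obtain the exact threshold.

\begin{corollary}\label{cor:threshold}
Let $g:\Nat\to\Nat_{>0}$, and let $\K_g$ be the class of rational FNNs with $\beta(\Net)\le g(|\RNet|)$. Then \sifpsum\ expresses all PTIME model-agnostic queries on $\K_g$ if and only if $g$ is bounded by a polynomial. The same holds for \ifpsum.
\end{corollary}

\begin{proof}
Output biases play no role in $\sim$, so $\K_g$ is bias-closed. If $g$ is bounded by a polynomial, then $\K_g$ has short weights by Lemma~\ref{lem:diag}. Otherwise, consider a path on $n$ nodes with edge weights $1$, hidden biases $0$ and output bias $2^{g(n)}-1$. It lies in $\K_g$ and has $\beta=g(n)$ and $t_k\le n^k$. So $\K_g$ does not have short weights.
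\end{proof}

\begin{example}
Suppose that all weights and biases of $\Net$ are multiples of $2^{-s}$ of absolute value at most $2^s$. Then $\beta(\Net)\le 2s+\log_2|\Net|+1$. Both the depth and the input dimension are at most $|\RNet|$. So Theorem~\ref{thm:main} applies whenever the precision $s$ is polynomial in these two parameters and the number of nodes is at most exponential in a polynomial of them. \qed
\end{example}

\begin{example}
There can be many more types than reduced nodes. Take one input, one output, and $n$ hidden nodes with incoming weight $1$, bias $0$ and outgoing weights $1,\dots,n$. Then $|\RNet|=3$ but $t_2(\Net)\ge n$. The class of these networks, with arbitrary output biases of length at most $n$, has short weights. It is not contained in any $\K_g$. \qed
\end{example}

The equivalence in Theorem~\ref{thm:main} fails without a closure assumption, because a network can carry the answers with it.

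\begin{example}
Let $Q_1,Q_2,\dots$ list the countably many PTIME model-agnostic queries. Let $e_{ij}\in\{0,1\}$ be the answer of $Q_i$ on the constant function $j$. Let $\Net_j$ be a path on three nodes with edge weights $0$, output bias $j$ and hidden bias $\sum_{i\le j}(2e_{ij}+1)4^{-i}$. The class $\{\Net_j\mid j\ge1\}$ does not have short weights. Still, each $Q_i$ is expressible on it in \fosum. For $j<i$ we use a finite table, and for $j\ge i$ we read the $i$th base-$4$ digit of the hidden bias by finitely many comparisons. \qed
\end{example}

\begin{remark}
Rational parameters of a query, and candidates for its results, can be supplied as additional weights. The positive part of Theorem~\ref{thm:main} then holds with the same proof, if $\beta$ also bounds their lengths.
\end{remark}

\section{Complexity of model-agnostic queries}\label{sec:hard}

The query $\int_0^1 f=0$ is expressible in \fosum\ on layered networks of any fixed depth \cite{ql4nn}. Since determinants have small degree, Theorem~\ref{thm:machines} yields an obstacle at unbounded depth that needs no complexity assumption.

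\begin{theorem}\label{thm:integral}
The query $\int_0^1 f^\Net(x)\,dx=0$ is not expressible in \sifpsum\ on the rational networks in $\K(1,1)$.
\end{theorem}

We turn to the unrestricted logic, whose data complexity is asked for in \cite[Section~8]{rec}. The problem PosSLP is to decide whether an arithmetic circuit without variables computes a positive integer \cite{abkm}. The first two claims below can also be obtained by combining \cite{gm} and \cite{abkm}.

\begin{corollary}\label{cor:posslp}
On rational structures, every \ifpsum\ query is in $\PPos$. On ordered unweighted structures, every query in $\PPos$ is expressible in \ifpsum. So is every model-agnostic query in $\PPos$, on every class of FNNs with short weights.
\end{corollary}

Conjecture~6.1 of \cite{rec} states that, for each $m\ge1$, some $\bblin$ query on $\K(m,1)$ is not expressible in \ifpsum. The scalar version is proved there under the assumption $\PTIME\ne\NP$. For short weights we can say exactly what both versions amount to.

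\begin{theorem}\label{thm:yardstick}
Let $m\ge1$. Consider the statement that every $\bblin$ query is expressible on every subclass of $\K(m,1)$ with short weights.
\begin{enumerate}
\item It holds for \sifpsum\ if and only if $\PTIME=\NP$.
\item It holds for \ifpsum\ if and only if $\PH\subseteq\PPos$.
\end{enumerate}
\end{theorem}

In particular, the conjecture is true unless $\PH\subseteq\PPos$. The proof extends the bit extraction of \cite[Theorem~6.2]{rec} to show that $\bblin$ queries on networks with one input are hard for every level of the polynomial hierarchy.

\section{Clocked recursion}\label{sec:clock}

By Theorem~\ref{thm:main}, stronger multiplication does not help with long weights. What is missing is time. We now supply it, while keeping the rules and the universe as they are.

The \emph{loose} semantics of \cite[Section~4.2]{rec} lets a rule overwrite a weight in every stage, and it stops as soon as the intensional relations stop growing. We keep the overwriting and replace the stopping rule. For a rational structure $\A$, let $\|\A\|$ be $|A|$ plus the sum of the lengths of its defined weights.

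\begin{definition}
A \emph{clocked program} is a program in which some strata are marked with an exponent $d\in\Nat$. On a rational input $\A$, a marked stratum is run with overwriting for exactly $\|\A\|^d$ stages. The other strata have their usual meaning.
\end{definition}

This semantics is invariant under isomorphism, and it uses no order on the nodes. In contrast to the iterated transductions of \cite[Section~7]{rec}, it creates no new elements, and it guarantees efficient evaluation of scalar programs.

\begin{theorem}\label{thm:clock}
Clocked scalar programs have polynomial-time data complexity. Every PTIME model-agnostic query is expressible by a clocked scalar program on the class of all rational FNNs. One marked stratum suffices, and its intensional symbols can be taken to be nullary weight functions.
\end{theorem}

When there are few types, the relations have too little room for the tape of a Turing machine. The proof therefore stores the tape in two numbers, using the stack encoding of Siegelmann and Sontag \cite{ss}. Only affine updates of these numbers are needed.

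\section{Conclusion}\label{sec:concl}

On bias-closed classes, \sifpsum\ expresses the PTIME model-agnostic queries exactly when the reduced weights have polynomially many bits in the number of types. Beyond that point, unrestricted multiplication does not restore completeness, but a clock does.

The conjecture of \cite{rec} remains open, and Theorem~\ref{thm:yardstick} leaves room for a proof that uses long or irrational weights. We also do not know whether $\PTIME=\NP$ would make all $\bblin$ queries expressible in \sifpsum\ on all networks. By Corollary~\ref{cor:agnostic}, both are now questions about sign machines alone. Finally, our languages also express queries that are not model-agnostic. It would be interesting to have a decidable syntax for exactly the PTIME model-agnostic queries.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:machines}}

We first go from programs to machines. Consider arithmetic circuits with operations $+,-,\cdot,/$ whose leaves are weights $\xi_j$ or rational constants. Such a circuit has \emph{$r$ levels} if its gates are labelled by numbers in $\{0,\dots,r\}$ such that:
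\begin{itemize}
\item exactly the leaves have level $0$, and no gate has an argument of larger level;
\item every product has a factor of strictly smaller level;
\item every quotient has a divisor of strictly smaller level.
\end{itemize}
The next lemma uses a standard block linearisation; compare \cite{hrubes}.

\begin{lemma}\label{lem:levels}
Fix $r$. Given a circuit with $r$ levels and one of its gates, we can compute in polynomial time two matrices $M$ and $M'$ of integer affine forms with the following property. If no division by zero occurs on input $\vec\xi$, then $\det M(\vec\xi)\ne0$ and the gate has value $-\det M'(\vec\xi)/\det M(\vec\xi)$.
\end{lemma}

\begin{proof}
Say that $(M,u,v)$ \emph{represents} a real number $y$ if $u$ and $v$ are integer vectors, $M(\vec\xi)$ is invertible, and $y=u^\top M(\vec\xi)^{-1}v$. It suffices to represent each gate, for then we can take $M'=\left(\begin{smallmatrix}M&v\\u^\top&0\end{smallmatrix}\right)$. A constant $p/q$ is represented by $M=(q)$, $u=1$ and $v=p$. The weight $\xi_j$ is represented by $M=\left(\begin{smallmatrix}1&-X_j\\0&1\end{smallmatrix}\right)$, $u=e_1$ and $v=e_2$.

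Suppose that all gates of level below $\ell$ are represented. Take an unknown $g_0$ with the equation $g_0=1$, and an unknown for each gate of level at most $\ell$. A gate $g$ of smaller level with value $y$ gets the equation $g-yg_0=0$. A gate $g$ of level $\ell$ gets an equation of one of the forms
\[
g-g'\mp g''=0,\qquad g-yg'=0,\qquad yg-g'=0 .
\]
Here $y$ is the value of the factor or divisor of smaller level, and $y\neq0$ in the last case. In topological order, this is a triangular system $B\vec g=e_0$ with nonzero diagonal. Its solution consists of the values of the gates.

Each row of $B$ has at most one entry of the form $\pm y$, and all other entries are integers. Let the former entries be $\varepsilon_ay_a$ at positions $(i_a,j_a)$, where $\varepsilon_a=\pm1$ and $y_a$ is represented by $(M_a,u_a,v_a)$. Let $B_0$ be $B$ with these entries set to $0$. Let $\Delta$ be the block diagonal matrix of the $M_a$. Let $U$ be the row of blocks $-\varepsilon_ae_{i_a}u_a^\top$, and let $V$ be the column of blocks $v_ae_{j_a}^\top$. Then $B=B_0-U\Delta(\vec\xi)^{-1}V$ is a Schur complement in
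\[
M=\begin{pmatrix}B_0&U\\V&\Delta\end{pmatrix}.
\]
So $M(\vec\xi)$ is invertible, and the upper left block of its inverse is $B^{-1}$. Hence $M$, with suitable unit vectors, represents every gate of level $\ell$. Each level multiplies the dimension by a factor linear in the number of gates, and there are only $r$ levels.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $\Pi$ be a program whose rules use only the variables $x_1,\dots,x_k$, where $k\geq2$. Some polynomial-time circuit machine computes the answer of $\Pi$ on $\A$ from $\I_k(\A)$, in whatever order the types are listed. Another one computes it from $\A$, ordered arbitrarily. If $\Pi$ is scalar, the same holds with determinant machines.
\end{lemma}

\begin{proof}
We may assume that each sum binds one variable and that each rule head has the form $S(x_1,\dots,x_r)$. We view every subexpression as a function on $A^k$. We claim that, at every stage, this function is constant on each type.

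The proof is by induction on stages and expressions. Atoms of the input vocabulary are covered by the atomic type. For an atom with a defined symbol $S$, the current $S(x_1,\dots,x_r)$ is constant on types, and we apply one of the maps $\sigma$. The value of $\sum_{x_i:\varphi}\theta$ at a type $D$ is the sum of $n_i(D,C)\cdot\theta(C)$ over the types $C$ that satisfy $\varphi$ and have $n_i(D,C)>0$. Quantifiers are treated likewise, and the other cases are immediate.

Let $t=t_k(\A)$. Each intensional symbol changes at most once on each type, so a stratum ends after $O(t)$ stages. The induction thus gives an evaluation procedure on $\I_k(\A)$ that takes $t^{O(1)}$ steps, counting each arithmetic operation or comparison as one step. It works for any order of the types. With singletons in place of types, it works on $\A$ itself.

A sign machine follows this procedure. It keeps track of $\bot$ itself, and it records the arithmetic operations in a circuit with division. To proceed, it needs only signs of gates: of a difference for each comparison, and of each divisor. A circuit machine obtains these by keeping division-free circuits for numerators and denominators.

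Now let $\Pi$ be scalar, and let $h$ bound the nesting depth of its terms. Number the strata from $0$. Consider a subterm of stratum $j$ with nesting depth $e\le h$. Give it level $j(h+2)+1+e$ if it mentions no intensional weight symbol of that stratum, and level $(j+1)(h+2)$ otherwise. The non-leaf gates created for a subterm get its level. The difference created for a comparison gets the larger level of the two sides.

Scalarness ensures the conditions on products and quotients, and the factors $n_i(D,C)$ are leaves. So the number of levels depends only on $\Pi$. By Lemma~\ref{lem:levels}, two determinant tests give the sign of any gate.
\end{proof}

For the other direction, we start with ordered structures.

\begin{lemma}\label{lem:ordered}
On ordered structures, every polynomial-time determinant machine is simulated by a scalar program. Every polynomial-time circuit machine is simulated by a program.
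\end{lemma}

\begin{proof}
Let the structure have $n$ elements. We identify $c$-tuples, in lexicographic order, with the numbers below $n^c$. The value of such a number is definable by counting its predecessors. For a standard encoding, the weight $\xi_j$ and the $j$th bit of the skeleton are definable from the tuple $j$.

We first observe that a stratum can run a loop with $n^c$ rounds, in which relations and weights may be overwritten. Give each state symbol an extra time argument $\tau$. Keep a relation $\mathit{Done}$, to which each stage adds the least time not yet in it. In that stage, and only then, fill in the state for this time $\tau$. Refer to the preceding state by
\[
\exists\tau'\bigl(\tau'+1=\tau\wedge R(\tau',\vec y)\bigr)
\qquad\text{and}\qquad
\sum_{\tau':\tau'+1=\tau}F(\tau',\vec y).
\]
This introduces no product or quotient, so scalar updates give a scalar stratum. In particular, a preliminary stratum can define $2^e$ for all $e<n^c$ by doubling.

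The main loop stores a configuration of the machine in relations and performs one step per round, as in \cite{immerman,vardi}. It pauses whenever the machine makes a test. We may assume that the tested matrix $H$ is padded by an identity block to a dimension $d$ that is a fixed power of $n$. We may also assume that its coefficients are written at fixed addresses.

We then have definable relations $\mathit{Bit}^+(r,s,j,e)$ and $\mathit{Bit}^-(r,s,j,e)$. They give the $e$th bit of the positive and of the negative part of the coefficient of $X_j$ in entry $(r,s)$. Here $X_0$ stands for the constant $\xi_0=1$. For a matrix $Y$ held in the state,
\[
(HY)(r,r')=\sum_{(s,j,e):\mathit{Bit}^+(r,s,j,e)}(2^e\xi_j)\cdot Y(s,r')
\;-\sum_{(s,j,e):\mathit{Bit}^-(r,s,j,e)}(2^e\xi_j)\cdot Y(s,r').
\]
This term is scalar, since $2^e\xi_j$ comes from earlier strata. During the pause we run the Faddeev--LeVerrier recurrence \cite{hou}:
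\[
Y_1=I,\qquad c_i=-\tr(HY_i)/i,\qquad Y_{i+1}=HY_i+c_iI .
\]
It yields $\det H=(-1)^dc_d$. The counter $i$ is held in a relation. To divide by it, we sum over the unique tuple in that relation and divide by the value of this tuple, which was defined earlier. So all updates are scalar. A comparison of $c_d$ with $0$ then answers the test.

For a circuit machine, the pause is used to evaluate the circuit gate by gate.
\end{proof}

It remains to transfer a program from $\I_k(\A)$ to $\A$. A first stratum defines the strict order $\prec_0$ of $k$-tuples by atomic type. A second stratum builds a relation $R$, and we call ${\prec_0}\cup R$ the current order. It adds $(\vec a,\vec b)$ to $R$ if these tuples are incomparable in the current order and the vector of counts of $\vec a$ is lexicographically smaller than that of $\vec b$. The counts are sums of ones, and the current classes are addressed through their members. This reproduces the refinement process without any product or quotient.

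A third stratum defines the symbols of $\I_k(\A)$ on representatives, and also the size $z(\vec a)$ of the type of $\vec a$. In the given program we now replace each variable by a $k$-tuple of variables, and equality by equality of types. In every sum, we divide the summand by $z(\vec y)$ for each tuple $\vec y$ bound by that sum. Each type is then counted once, so the new program follows the old one stage by stage. Since $z$ is defined in an earlier stratum, scalar strata stay scalar. Together with Lemmas~\ref{lem:eval} and~\ref{lem:ordered}, this proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:diag}}

Write $u\approx v$ if $(u,\dots,u)$ and $(v,\dots,v)$ have the same type. This type determines $b(u)$ and the numbers of nodes $c$ with $\In(c,u)$ and with $\Out(c,u)$. So inputs and outputs are $\approx$-equivalent only to themselves.

The type of $(c,u,\dots,u)$ determines the $\approx$-class of $c$, whether $E(c,u)$ holds, and $w(c,u)$. By stability, $u\approx v$ therefore gives a bijection between the predecessors of $u$ and those of $v$ that preserves $\approx$-classes and edge weights.

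We use induction on the larger of the depths of $u$ and $v$. By the induction hypothesis, the bijection preserves $\sim$-classes, and hence depths. So $u$ and $v$ have the same depth and receive the same total weight from each $\sim$-class. As they also have the same bias, $u\sim v$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:agnostic}}

Let $\Net^+$ be the expansion of $\Net$ by the relation $\sim$ and a weight function $\tilde w$. Here $\tilde w(v,u)$ is the weight of $(\tilde v,\tilde u)$ in $\RNet$, or $\bot$ if there is no such edge. The types of $\Net^+$ form a stable partition for $\Net$. They therefore refine the types of $\Net$, and $t_k(\Net^+)\ge t_k(\Net)$.

\begin{lemma}\label{lem:read}
A scalar program defines $\Net^+$ in $\Net$. From the skeleton of $\I_k(\Net^+)$ we can compute in polynomial time the skeleton of an ordered copy of $\RNet$. We can also compute, for each weight or bias of this copy, an index $j$ at which it occurs as $\xi_j$.
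\end{lemma}

\begin{proof}
The definability is also shown in the appendix of \cite{rec}; we include the argument. The rule
\[
\mathit{Deeper}(u,v)\gets\exists u'\bigl(E(u',u)\wedge\forall v'(E(v',v)\to\mathit{Deeper}(u',v'))\bigr)
\]
compares depths. Let $\mathit{Init}(u,v)$ say that $u\ne v$ and that either one of the two nodes is not hidden, or their depths or biases differ. Abbreviate $\neg\mathit{Init}(u,v)\wedge\neg D(u,v)$ by $S(u,v)$, and use the rule
\[
D(u,v)\gets\exists y\Bigl(\sum_{c:E(c,u)\wedge S(c,y)}w(c,u)\ne\sum_{c:E(c,v)\wedge S(c,y)}w(c,v)\Bigr).
\]
By induction on stages, $S$ is always an equivalence relation that contains $\sim$. At the fixpoint it equals $\sim$, by induction on depth. Now $\tilde w$ is given by a sum, and no products have been used.

Call a type \emph{diagonal} if its tuples have the form $(u,\dots,u)$. By Lemma~\ref{lem:diag}, the nodes of a diagonal type lie in one $\sim$-class. For any type $D$, the maps induced by constant $\sigma$ give the diagonal types of the first two entries. Two diagonal types belong to the same $\sim$-class precisely if they arise in this way from a type that satisfies $x_1\sim x_2$. This identifies the nodes of $\RNet$. Its orders, edges, weights and biases are given by the atoms $\In(x_1,x_2)$, $\Out(x_1,x_2)$, $\tilde w(x_1,x_2)$ and $b(x_1)$ on the corresponding types.
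\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:agnostic}]
One direction is Lemma~\ref{lem:eval}. For the other, a machine on $\I_2(\Net^+)$ can simulate the given machine on $\RNet$, by Lemma~\ref{lem:read}. Model-agnosticity makes the answer correct for $\Net$. Apply Theorem~\ref{thm:machines} to the structures $\Net^+$, and put the program that defines $\Net^+$ in front.
\end{proof}

\begin{lemma}\label{lem:recover}
A sign machine can compute a rational weight $\xi_j$ in time polynomial in $\len(\xi_j)$ and the size of the skeleton, using only tests of the form $aX_j-a'$ with integers $a,a'$.
\end{lemma}

\begin{proof}
For $L=1,2,4,\dots$, perform $3L+2$ steps of bisection on $[-2^L,2^L]$. Let $\alpha$ be the midpoint of the remaining interval. Compute the convergents of the continued fraction of $\alpha$ by Euclid's algorithm, and test each of them for equality with $\xi_j$. Stop when one is equal.

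Write $\xi_j=p/q$ in lowest terms. Once $L\ge\len(\xi_j)$, we have
\[
|\alpha-p/q|\le2^{-2L-2}<1/(2q^2).
\]
By Legendre's theorem \cite[Theorem~184]{hw}, this inequality implies that $p/q$ is a convergent of $\alpha$.
\end{proof}

\paragraph{Short weights suffice.}
Suppose that $\beta(\Net)\le t_k(\Net)^c$ on $\K$, and let $Q$ be a PTIME model-agnostic query. Put $t=t_k(\Net^+)$. A determinant machine on $\I_k(\Net^+)$ computes the binary encoding of $\RNet$ by Lemmas~\ref{lem:read} and~\ref{lem:recover}. It then runs the algorithm for $Q$ and obtains $Q(\RNet)=Q(\Net)$.

For $\Net\in\K$ we have $|\RNet|\le t$ and $\beta(\Net)\le t^c$. So all of this takes time polynomial in $t$, and we cut off the machine after that time. Theorem~\ref{thm:machines} gives a scalar program over $\Net^+$, and Lemma~\ref{lem:read} turns it into one over $\Net$. This proves the first claim, and hence that (a) implies (b). Trivially, (b) implies (c) and (c) implies (d).

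\paragraph{Short weights are necessary.}
Let $\K$ be bias-closed, and suppose that a program with variables $x_1,\dots,x_k$, $k\ge2$, expresses $\Qeven$ on $\K$. Take the circuit machine from Lemma~\ref{lem:eval}, and let it run in time $t^c$ on invariants with $t$ elements. Fix $\Net\in\K$, and let $o$ be its first output.

We claim that the $k$-types of $\Net[z]$, as sets of tuples, do not depend on $z\in\R$. Indeed, $a_i=o$ holds if and only if exactly one node $u$ satisfies $\Out(u,a_i)$. In a stable partition for $\Net[z]$, the class of $\vec a$ determines this number of nodes, since $k\ge2$. So the class determines which entries equal $o$, and hence it determines the atomic type of $\vec a$ in every $\Net[z']$. Thus all the networks $\Net[z]$ have the same stable partitions.

List the types in a fixed order. The skeleton of the invariant is then independent of $z$, and each of its weights is either constant or equal to $z$. Let $T=t_k(\Net)^c$. Over all sequences of outcomes, the machine makes at most $T3^T$ tests. Each test is a real polynomial in $z$ of degree at most $2^T$. The nonzero ones among them have at most $T6^T$ roots altogether.

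For all natural numbers $a<2^{\beta(\Net)}-1$, both $\Net[a]$ and $\Net[a+1]$ lie in $\K$, and $\Qeven$ has different answers on them. The two runs must differ, so $[a,a+1]$ contains one of the roots. A root lies in at most two of these intervals. Hence
\[
2^{\beta(\Net)}-1\le2T6^T ,
\]
which gives $\beta(\Net)=O(t_k(\Net)^c)$. As $t_k(\Net)\ge2$, the class $\K$ has short weights. So (d) implies (a). \qed

\subsection{Proof of Theorem~\ref{thm:integral}}

Let $h(x)=2\,\ReLU(x)-4\,\ReLU(x-\tfrac12)$ be the tent map on $[0,1]$, and let $h_i$ be its $i$th iterate. Put
\[
q(x)=x-\sum_{i=1}^n4^{-i}h_i(x).
\]
Both $h_n$ and $q$ are affine on each interval $[j2^{-n},(j+1)2^{-n}]$, for $0\le j<2^n$. At $x=j2^{-n}$, we have $h_n(x)=0$ for even $j$ and $h_n(x)=1$ for odd $j$. At these points we also have $q(x)=x^2$ \cite{yarotsky}. There is a network with $O(n)$ nodes, whose weights are rational affine functions of two parameters $y$ and $z$, that computes on $[0,1]$ the function
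\[
f(x)=\ReLU\bigl(z\,h_n(x)-q(x)\bigr)-y .
\]

Let $z>1$. Let $u_j$ and $v_j$ be the endpoints of the $j$th interval at which $h_n$ is $0$ and $1$, respectively. On this interval, $zh_n-q$ runs from $-u_j^2\le0$ to $z-v_j^2>0$. Adding the areas of the resulting triangles gives $\int_0^1f=\rho(z)-y$, where
\[
\rho(z)=2^{-n-1}\sum_{j=0}^{2^n-1}\frac{(z-v_j^2)^2}{z-(v_j^2-u_j^2)} .
\]
The numbers $v_j^2-u_j^2=\pm(2j+1)4^{-n}$ are distinct. At the $j$th of them, the $j$th numerator equals $u_j^4$, which is nonzero for $j\ge1$. So $\rho=\rho_1/\rho_2$ with coprime polynomials $\rho_1,\rho_2$ and $\deg\rho_2=2^n-1$.

Suppose that the query is expressible. By Lemma~\ref{lem:eval}, a polynomial-time determinant machine decides it on these networks. For fixed $n$, its possible tests form a finite set of polynomials in $y$ and $z$, each of degree $n^{O(1)}$. By Gauss's lemma, a polynomial that vanishes identically under the substitution $y=\rho(z)$ is a multiple of $\rho_2(z)y-\rho_1(z)$. For large $n$, no nonzero test has a high enough degree for this.

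We can therefore choose a rational $z>1$ such that no nonzero test vanishes at $(\rho(z),z)$. For a small rational $\varepsilon>0$, the machine has the same run for $y=\rho(z)$ and for $y=\rho(z)+\varepsilon$. The integral vanishes in the first case but not in the second, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:posslp}}

For rational weights, a circuit test reduces to PosSLP by keeping numerators and denominators apart. So Lemma~\ref{lem:eval} gives the upper bound. Conversely, a call to a PosSLP oracle is a circuit test without variables. The second claim thus follows from Lemma~\ref{lem:ordered}. For the third, repeat the argument that short weights suffice, with a circuit machine in place of the determinant machine. \qed

\subsection{Proof of Theorem~\ref{thm:yardstick}}

Sontag \cite{sontag} proved the following: for any fixed number of quantifier alternations, deciding sentences of linear real arithmetic with rational coefficients in binary is in $\PH$. The graph of $f^\Net$ has an existential definition of polynomial size, with one variable per node. Substituting it into a fixed $\bblin$ sentence gives a bounded number of alternations. So every $\bblin$ query is in $\PH$ on rational networks. Both ``if'' directions now follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:posslp}.

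For the converse directions, let $C$ be a Boolean circuit with $s$ inputs. For $x\in\R$, put $y_0=x$ and
\[
z_i=\operatorname{clip}\bigl(2^s(2y_{i-1}-1)+1\bigr),\qquad y_i=2y_{i-1}-z_i\qquad(i\in[s]),
\]
where $\operatorname{clip}(u)=\ReLU(u)-\ReLU(u-1)\in[0,1]$. If $x=(0.a_1\dots a_s)_2$, then induction gives $z_i=a_i$ for all $i$, and $y_s=0$. Let $\hat C$ evaluate $C$ on $[0,1]^s$, using $\min$, $\max$ and $1-u$ for the Boolean operations. Define
\[
g_C(x)=|y_s|+\sum_{i=1}^s\min(z_i,1-z_i)+\bigl(1-\hat C(\vec z)\bigr).
\]
All summands are nonnegative, and $y_s=2^s(x-\sum_iz_i2^{-i})$. So the zeros of $g_C$ are exactly the numbers $(0.a_1\dots a_s)_2$ with $C(\vec a)=1$.

Fix $r$, and consider an instance $\exists\vec a_1\forall\vec a_2\cdots C_0(\vec a_1,\dots,\vec a_r)$ of the standard $\Sigma_r^p$-complete problem, with $s$ bits in total. For $i\in[r]$, let $C_i$ accept the strings of length $s$ that are zero outside the $i$th block. Put
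\[
f(x)=\min_{0\le i\le r}g_{C_i}(x-i).
\]
The formula $S_i(x)\coloneqq0\le x<1\wedge f(x+i)=0$ defines the zeros of $g_{C_i}$. The instance is therefore true if and only if $f$ satisfies the fixed sentence
\[
\exists x_1\in S_1\;\forall x_2\in S_2\;\cdots\;S_0(x_1+\dots+x_r).
\]

A network with integer weights that computes $f$ can be built in polynomial time. Edges of weight $0$ attach any unused inputs and nodes. We also attach a path of zero weights whose polynomial length exceeds the length of every reduced weight. Then $\beta(\Net)\le|\RNet|$, so these networks form a class with short weights.

If the sentence for $r=1$ is expressible on this class in \sifpsum, then $\PTIME=\NP$, since scalar programs have polynomial-time data complexity. If the sentences for all $r$ are expressible in \ifpsum, then $\PH\subseteq\PPos$ by Corollary~\ref{cor:posslp}. \qed

\subsection{Proof of Theorem~\ref{thm:clock}}

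Evaluate a clocked scalar program on $\A$ as in Lemma~\ref{lem:eval}, with singletons in place of types. The number of stages is polynomial in $\|\A\|$. Overwriting does not affect the assignment of levels. So we obtain a circuit of polynomial size with a constant number of levels. By Lemma~\ref{lem:levels}, every value is a quotient of two determinants of polynomial size, and hence has polynomial length. Exact rational arithmetic therefore evaluates the program in polynomial time.

Now let $Q$ be a PTIME model-agnostic query. Take the machine from the proof of Theorem~\ref{thm:main}, with $k=2$ and without the cut-off. It is correct on every rational network. Its running time is polynomial in $t_2(\Net^+)+\beta(\Net)$, and hence in $\|\Net\|$. All its tests have the form $aX_j-a'$.

We simulate it on $\I_2(\Net^+)$ by a finite program with finitely many rational registers. The instructions are of three kinds:
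\begin{itemize}
\item assign to a register a fixed rational affine combination of registers;
\item compare two registers and jump;
\item load $\xi_j$, the $j$th bit of the skeleton, or the length of the skeleton, where $j$ is the content of a register.
\end{itemize}

The program first copies the skeleton to the tape, which is kept as two stacks of bits. A stack $e_1\dots e_\ell$ with top $e_1$ is stored as $y=\sum_i(2e_i+1)4^{-i}$. Pushing $e$ replaces $y$ by $(y+2e+1)/4$, and popping $e$ replaces it by $4y-(2e+1)$. The stack is empty if $y=0$, and its top is $1$ exactly if $y\ge3/4$.

To perform a test, the program scans the binary digits $e$ of $j$, $a'$ and $a$. It forms $j$ and $|a'|$ by updates $y\gets2y+e$. It then loads $\xi_j$ and forms $|a|\xi_j$ by updates $y\gets2y+e\xi_j$, branching on each digit. After adjusting the signs, it compares the results. The simulation thus takes a number of instructions polynomial in $\|\Net\|$.

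This register program is a single scalar stratum with overwriting. Each register, including one for the current line, is a nullary weight function. Its rule is a case distinction on the current line. The first stage, recognised by the value $\bot$, initialises all registers, and after the program halts they keep their values. A load of $\xi_j$ or of a bit is a sum over the unique tuple whose value equals the content of a register. The register occurs only in the condition of this sum, so the stratum is scalar.

Finally, we transfer the stratum from $\I_2(\Net^+)$ to $\Net$, as in the proof of Theorem~\ref{thm:machines} and in Lemma~\ref{lem:read}. The transfer works stage by stage and keeps nullary symbols nullary. We mark the stratum with a sufficiently large exponent, and a last stratum reads the answer from a register. \qed

\end{document}
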